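\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Lp}[1]{\Big\|#1\Big\|_{L_p}}

\title{Learning sparse Volterra systems of any order\\ from a single input record}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
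We study the identification of a nonlinear filter from $m$ outputs generated by one random input sequence. The filter is a polynomial of order $d$ in the past inputs (a Volterra system), and $s$ of its $N$ candidate terms are active. Neighbouring rows of the design matrix are built from almost the same inputs. For $d\ge2$, the known recovery guarantees require $m$ to be of order $s^2$, or of order $s$ times the memory of the filter. We show that, for a binary input, the design matrix has the restricted isometry property once $m\gtrsim d^4\log^2(2d)\,s\log^4(2dmN)$. This holds for every dictionary of monomials and every fixed set of sampling times. The memory does not enter the bound, and the linear dependence on $s$ is optimal. Constrained least squares then has error of order $\sqrt{s\log N/m}$ times the noise level. We apply the result to (i) sparse Volterra filters with binary input; (ii) polynomial filters with uniform input; (iii) Wiener series with Gaussian input; (iv) arbitrary functions of $k$ unknown lags. In each case the number of outputs required is nearly linear in the sparsity.
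\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the identification of a Volterra system
\begin{equation}\label{eq:model}
y_t=\sum_{S\in\cD}h^*_S\prod_{i\in S}u_{t-i}+e_t,\qquad t\in\Omega .
\end{equation}
Here $(u_t)$ is a known input of independent random signs, $(e_t)$ is noise, and $\Omega$ is a fixed set of $m$ sampling times. The dictionary $\cD$ consists of $N$ sets of lags, each of size at most $d$, and $h^*\in\R^{\cD}$ is the unknown kernel. Volterra series are a classical description of nonlinear systems with memory \cite{Schetzen}. Their drawback is their size: with lags in $\{0,\dots,L-1\}$ there are about $L^d/d!$ candidate terms. One therefore assumes that only $s\ll N$ terms are active, and hopes to need little more than $s$ outputs.

Write \eqref{eq:model} as $y=\Phi h^*+e$. Given a closed convex set $\cK$ containing $h^*$, such as an $\ell_1$ ball, the natural estimator is
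\begin{equation}\label{eq:cls}
\widehat h\in\operatorname*{argmin}_{h\in\cK}\ \norm{y-\Phi h}_2^2 .
\end{equation}
It succeeds when $\Phi/\sqrt m$ nearly preserves the norms of sparse vectors, which is the restricted isometry property (RIP). For linear filters ($d=1$), the RIP holds with $m\gtrsim s\operatorname{polylog}N$ \cite{KMR}. The same is true for polynomials if every output is produced by a fresh, independent window of inputs \cite{KG}. For a nonlinear filter driven by a single input record, we know of only two guarantees:
\begin{equation}\label{eq:old}
m\gtrsim s^2\log N\qquad\text{or}\qquad m\gtrsim L\,s\operatorname{polylog}N .
\end{equation}
The first comes from bounding inner products of columns one pair at a time \cite{KG,STWZ}. The second comes from keeping one output in every $L$, so that the rows become independent. For a second-order filter with $s\asymp L$ active terms, both ask for at least order $N$ outputs, and sparsity brings no gain. The gap between overlapping and independent windows already appears in the work of Kekatos and Giannakis \cite{KG} from 2011. To our knowledge it has remained open for every $d\ge2$.

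We close this gap, up to logarithms and a power of $d$. Our starting point is the method of Tyagi and Efimov \cite{TE} for linear dynamical systems under convex constraints. They express a correlated trajectory as a linear image of independent noise. The quadratic form that governs least squares on the tangent cone then becomes a second-order chaos, whose supremum can be bounded by chaining, without splitting the data into independent blocks. A Volterra design is not linear in its input, and $\norm{\Phi h}_2^2$ is a chaos of order $2d$. We recover a linear image by differentiating once and then freezing all inputs outside a sparse random set.

The following examples will illustrate the results.
\begin{enumerate}
\item ({\bf Example 1}) The kernel $h^*$ in \eqref{eq:model} is $s$-sparse and $\cK$ is an $\ell_1$ ball.
\item ({\bf Example 2}) The input is uniform on $[-1,1]$ and the filter is sparse in the Legendre basis. This is the setting of \cite{KG}. With a cyclic time index, it is the design used in \cite{STWZ} to learn translation-invariant dynamics from one random initial state.
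\item ({\bf Example 3}) The input is Gaussian and the filter is sparse in the Hermite basis, that is, it is a sparse Wiener series.
\item ({\bf Example 4}) The output is an arbitrary function of $k$ of the last $L$ binary inputs, and the $k$ lags are unknown.
\end{enumerate}

\subsection{Our contributions}

Theorem \ref{thm:rip} shows that $\Phi/\sqrt m$ has the RIP of order $s$ with constant $\delta$, with probability at least $1-\beta$, provided
\begin{equation}\label{eq:cond}
m\ \ge\ C\,\delta^{-2}\,d^4\log^2(2d)\;s\;p^4,\qquad p:=\log(8d^2mN/\beta).
\end{equation}
The sampling times and the dictionary are arbitrary. Theorem \ref{thm:cls} deduces an error bound for \eqref{eq:cls}. For the four examples we obtain the following.
\begin{enumerate}
\item ({\bf Example 1}) Under \eqref{eq:cond} with a small constant $\delta$, the error is of order $\sigma\sqrt{s\log(2N/\beta)/m}$, where $\sigma$ is the noise level. Without noise, all $s$-sparse kernels are recovered exactly (Corollary \ref{cor:sparse}). For $d=2$ and $s\asymp L$, order $L\log^4L$ outputs suffice, in place of $L^2$.
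\item ({\bf Example 2}) The RIP holds for $m\ge C^d\delta^{-2}s\,p^4$ (Corollary \ref{cor:legendre}). For $d=2$ this replaces the bound $s^2\log L$ of \cite{KG} by $s\log^4L$, which is the bound obtained there for independent samples.
\item ({\bf Example 3}) The RIP holds for $m\ge C_d\,\delta^{-2}s\,p^{3d+9}$ (Corollary \ref{cor:hermite}).
\item ({\bf Example 4}) It suffices to have $2^k\operatorname{poly}(k,\log L)$ outputs (Corollary \ref{cor:junta}). At least $2^k$ are necessary, while the first bound in \eqref{eq:old} asks for more than $4^k$.
\end{enumerate}
Our treatment of Examples 3 and 4 depends on \eqref{eq:cond} being polynomial in $d$, since both apply it at an order that grows with the problem size. Much of the proof is devoted to avoiding a factor exponential in $d$.

\subsection{Related work}

\paragraph{Linear filters.}
For $d=1$, $\Phi$ is a partial random Toeplitz or circulant matrix. Haupt et al.\ \cite{HBRN} proved the RIP for $m\gtrsim s^2\log N$, and Rauhut, Romberg and Tropp \cite{RRT} for $m\gtrsim(s\log N)^{3/2}$. Krahmer, Mendelson and Rauhut \cite{KMR} reached $m\gtrsim s\log^2s\log^2N$ through a bound for suprema of second-order chaos. Later work reduces the logarithms for recovery from random sampling times \cite{MRW} and allows heavier tails \cite{DSUW}. These proofs use that $\Phi h$ is linear in the input. We claim no improvement for $d=1$.

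\paragraph{Polynomials with independent samples.}
If the input windows are independent, $\Phi$ samples a bounded orthonormal system, and the general theory gives a nearly linear bound \cite{RV,HR,FR}. Polynomial regression is treated in \cite{NN,KG}. For rows drawn at random from a flat orthogonal matrix, Burstein, Iosevich and Krause \cite{BIK} recently obtained $m\gtrsim s\log(2s)\log(2eN/s)$. Independent windows cost $L$ inputs per output, which leads to the second bound in \eqref{eq:old}.

\paragraph{Polynomials with one input record.}
Two works are closest to ours.
\begin{itemize}
\item Kekatos and Giannakis \cite{KG} consider second-order Volterra filters with uniform input. They prove the RIP for $m\gtrsim s^2\log L$ by controlling the entries of the Gram matrix.
\item Schaeffer, Tran, Ward and Zhang \cite{STWZ} evaluate Legendre dictionaries on the cyclic shifts of a random vector. Their guarantee rests on a coherence estimate, so it also needs a number of rows quadratic in the sparsity.
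\end{itemize}

\paragraph{Structured linear dynamical systems.}
Tyagi and Efimov \cite{TE} estimate the matrix of a stable linear system that lies in a known convex set. They do not consider nonlinear systems. We take from them the plan of the argument: first-order optimality on the tangent cone, reduction of the correlated design to the chaos bound of \cite{KMR}, and the use of Sudakov's inequality inside an entropy integral.

\paragraph{Origin of the other tools.}
Lemma \ref{lem:entropy} is Maurey's empirical method, as used in \cite{RV,KMR}. Lemma \ref{lem:pisier} is Pisier's inequality \cite{Pisier} in the low-degree form of Eskenazis and Ivanisvili \cite{EI}, and we prove it with the derivative formula of \cite{IVV}. Decoupling by a random subset is a standard device \cite{BT}. The new ingredients are Lemmas \ref{lem:dev}--\ref{lem:count}.

\section{Problem setup and results}

\paragraph{Notation.}
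We write $\norm{\cdot}_1,\norm{\cdot}_2,\norm{\cdot}_\infty$ for the usual vector norms, $\norm{\cdot}_{\op}$ and $\norm{\cdot}_F$ for the spectral and Frobenius norms, and $\norm{X}_{L_p}=(\E|X|^p)^{1/p}$. The $a$th column of a matrix $\Psi$ is $\Psi_a$. The symmetric difference of two sets is $S\triangle S'$, and $S+j$ and $t-S$ are understood elementwise. The letter $C$ denotes absolute constants and $C_d$ constants depending only on $d$. Both may change between occurrences, and $a\lesssim b$ means $a\le Cb$. Throughout, $\varepsilon$ is a vector of independent uniform signs and $g$ is a standard Gaussian vector, both independent of everything else.

\subsection{Setup}

The time index ranges over $G=\Z$ or over a cyclic group $G=\Z_n$. The inputs $(u_\tau)_{\tau\in G}$ are independent uniform signs. For finite $S\subset G$ put $u_{t-S}=\prod_{i\in S}u_{t-i}$, with the empty product equal to $1$.

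Fix $d\ge1$, a set $\Omega\subset G$ of size $m$, and a family $\cD$ of $N$ distinct subsets of $G$, each of size at most $d$. The design matrix is
\[
\Phi=(u_{t-S})_{t\in\Omega,\,S\in\cD}.
\]
Distinct monomials are orthonormal, so $\E\norm{\Phi h}_2^2=m\norm h_2^2$. The noise variables $e_t$ are independent of each other and of $u$, and satisfy $\E\exp(xe_t)\le\exp(\sigma^2x^2/2)$ for all real $x$.

For real $s\ge1$ define
\[
\cH_s=\{h:\norm h_2\le1,\ \norm h_1\le\sqrt s\},\qquad
\Delta_s(\Phi)=\sup_{h\in\cH_s}\Big|\tfrac1m\norm{\Phi h}_2^2-\norm h_2^2\Big| .
\]
Every $s$-sparse unit vector lies in $\cH_s$. Hence $\Delta_s(\Phi)$ bounds the restricted isometry constant of order $s$ of $\Phi/\sqrt m$.

\subsection{Preliminaries}

For a subset $T$ of a normed space, $\cN(T,\theta)$ is the least number of balls of radius $\theta$ with centres in $T$ that cover $T$. A cover with arbitrary centres yields one with centres in $T$ and twice the radius. Sets of matrices carry the spectral norm, and sets of vectors the Euclidean norm.

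We write $\gamma_2(T)$ for Talagrand's functional \cite{Tal}. The only property we use is Dudley's bound
\begin{equation}\label{eq:dudley}
\gamma_2(T)\lesssim\int_0^{\operatorname{diam}T}\sqrt{\log\cN(T,\theta)}\,d\theta .
\end{equation}
For a set of vectors $T$, let $w(T)=\E\sup_{v\in T}|\langle g,v\rangle|$. Sudakov's inequality \cite[Section 7.4]{Ver} states that
\begin{equation}\label{eq:sudakov}
\log\cN(T,\theta)\lesssim w(T)^2/\theta^2\qquad\text{for all }\theta>0 .
\end{equation}

\paragraph{Tangent cone.}
For $h^*\in\cK$, the tangent cone $\cT_{\cK,h^*}$ is the closure of $\{x(h-h^*):x\ge0,\ h\in\cK\}$.

\subsection{Main results}

The first result controls the design matrix.

\begin{theorem}[Restricted isometry]\label{thm:rip}
Let $s\ge1$ and $p\ge\log(8d^2mN)$, and set $\kappa=d^2\log(2d)\,p^2\sqrt{s/m}$. Then
\[
\norm{\Delta_s(\Phi)}_{L_p}\lesssim\kappa+\kappa^2 .
\]
In particular, for $\delta,\beta\in(0,1)$, condition \eqref{eq:cond} implies that $\Delta_s(\Phi)\le\delta$ with probability at least $1-\beta$.
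\end{theorem}

The second result concerns the estimator \eqref{eq:cls}.

\begin{theorem}[Constrained least squares]\label{thm:cls}
Suppose that $\norm v_1\le\sqrt s\,\norm v_2$ for all $v\in\cT_{\cK,h^*}$, and that \eqref{eq:cond} holds with $\delta=1/2$. Then, with probability at least $1-2\beta$, every solution of \eqref{eq:cls} satisfies
\[
\norm{\widehat h-h^*}_2\le\sigma\sqrt{\frac{8s\log(2N/\beta)}{m}} .
\]
\end{theorem}

\begin{remark}[Sharpness]
Any matrix with a small restricted isometry constant of order $s$ has at least $cs\log(eN/s)$ rows, for an absolute $c>0$ \cite[Chapter 10]{FR}. So the power of $s$ in \eqref{eq:cond} is optimal.

Some power of $d$ is also needed. Let $H$ be a subgroup of $\Z_n$ of order $d$, let $\cD$ be the family of its cosets, and let $\Omega$ be a union of cosets. Each row of $\Phi$ is then repeated $d$ times, which forces $m\gtrsim ds\log(eN/s)$.

We do not determine the best powers of $d$ and $p$. The bound of \cite{BIK} for randomly sampled rows has fewer logarithms than ours.
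\end{remark}

\subsection{Instantiating our results on examples}

In this subsection $\delta,\beta\in(0,1)$, and $p=\log(8d^2mN/\beta)$ unless stated otherwise. The proofs are in Section \ref{sec:cor}.

\paragraph{Example 1 (sparse kernel, binary input).}

\begin{corollary}\label{cor:sparse}
Let $m\ge Cd^4\log^2(2d)\,s\,p^4$.
\begin{enumerate}
\item If $h^*$ is $s$-sparse and $\cK=\{h:\norm h_1\le\norm{h^*}_1\}$, then with probability at least $1-2\beta$,
\[
\norm{\widehat h-h^*}_2\le\sigma\sqrt{32\,s\log(2N/\beta)/m}.
\]
\item With probability at least $1-\beta$, every $s$-sparse $h^*$ is the unique minimizer of $\norm h_1$ subject to $\Phi h=\Phi h^*$.
\end{enumerate}
\end{corollary}

\paragraph{Example 2 (uniform input).}
Let $(v_\tau)_{\tau\in G}$ be i.i.d.\ real inputs, and let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be the orthonormal polynomials of their law. Fix $N$ distinct multi-indices $\alpha=(\alpha_i)_{i\in G}$ with $\sum_i\alpha_i\le d$, and put
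\begin{equation}\label{eq:theta}
\Theta_{t,\alpha}=\prod_{i\in G}\varphi_{\alpha_i}(v_{t-i}),\qquad t\in\Omega .
\end{equation}
Higher powers of a single input are now allowed.

\begin{corollary}\label{cor:legendre}
If the inputs are uniform on $[-1,1]$ and $m\ge C^d\delta^{-2}s\,p^4$, then $\Delta_s(\Theta)\le\delta$ with probability at least $1-\beta$.
\end{corollary}

A monomial of degree at most $d$ is a combination of at most $2^d$ of the products \eqref{eq:theta}. The corollary therefore also serves filters that are sparse in the monomial basis.

\paragraph{Example 3 (Gaussian input).}

\begin{corollary}\label{cor:hermite}
If the inputs are standard Gaussian and $m\ge C_d\,\delta^{-2}s\,p^{3d+9}$, then $\Delta_s(\Theta)\le\delta$ with probability at least $1-\beta$.
\end{corollary}

\paragraph{Example 4 (functions of a few unknown lags).}
Let $G=\Z$ and $y_t=f(u_{t-i_1},\dots,u_{t-i_k})+e_t$. The function $f:\{\pm1\}^k\to\R$ and the lags $i_1,\dots,i_k\in\{0,\dots,L-1\}$ are unknown. Let $\cD$ consist of all sets of at most $k$ such lags, and let $h^*$ be the coefficient vector of the filter.

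\begin{corollary}\label{cor:junta}
Let $p=k\log(L+1)+\log(8k^2m/\beta)$ and $m\ge C\,2^kk^4\log^2(2k)\,p^4$. Then, with probability at least $1-\beta$, $\ell_1$ minimization recovers every such filter from its noiseless outputs. With noise and $\cK$ as in Corollary \ref{cor:sparse}, we have $\norm{\widehat h-h^*}_2\lesssim\sigma\sqrt{2^kp/m}$ with probability at least $1-2\beta$.
\end{corollary}

The functions of $k$ fixed lags form a space of dimension $2^k$, so $m\ge2^k$ is necessary.

\section{Proof of main results}

Section \ref{sec:tools} collects the tools. Theorem \ref{thm:rip} is proved in Section \ref{sec:rip} and Theorem \ref{thm:cls} in Section \ref{sec:cls}. Throughout, $p\ge2$. We often use that, for $n\le 2e^p$ random variables,
\begin{equation}\label{eq:max}
\Lp{\max_{j\le n}|X_j|}\le n^{1/p}\max_{j\le n}\norm{X_j}_{L_p}\lesssim\max_{j\le n}\norm{X_j}_{L_p}.
\end{equation}

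\subsection{Technical tools}\label{sec:tools}

We use the chaos bound in its moment form.

\begin{theorem}[{\cite[Section 3]{KMR}}]\label{thm:kmr}
For every bounded set $\cM$ of matrices of the same size,
\[
\Lp{\sup_{M\in\cM}\norm{M\varepsilon}_2}\lesssim\sup_{M\in\cM}\norm M_F+\gamma_2(\cM)+\sqrt p\,\sup_{M\in\cM}\norm M_{\op}.
\]
\end{theorem}

We also use the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp}. For $n_1\times n_2$ matrices $M_j$, it gives
\begin{equation}\label{eq:nck}
\E\Big\|\sum_j\varepsilon_jM_j\Big\|_{\op}\le\Big(2\log(n_1+n_2)\sum_j\norm{M_j}_{\op}^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item Let $T$ lie in the centred ball of radius $B$ of a normed space of dimension at most $e^p$. If $\log\cN(T,\theta)\lesssim B^2/\theta^2$ for all $\theta>0$, then $\gamma_2(T)\lesssim pB$.
\item Let $M_1,\dots,M_n$, with $n\le e^p$, have at most $e^p$ rows and columns and spectral norm at most $k$. If $\cM\subset\{\sum_az_aM_a:\norm z_1\le r\}$, then
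\[
\log\cN(\cM,\theta)\lesssim(krp/\theta)^2\qquad\text{and}\qquad\gamma_2(\cM)\lesssim krp^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, comparing volumes gives $\log\cN(T,\theta)\le e^p\log(1+4B/\theta)$. Use this in \eqref{eq:dudley} for $\theta\le Be^{-p}$, and the hypothesis for larger $\theta$. The two ranges contribute at most $CBe^{-p/2}\sqrt p$ and $CpB$.

For the second part, rescale so that $k=r=1$. Then only $\theta\le2$ matters. Each $M\in\cM$ is the mean of a random matrix with values in $\{0,\pm M_1,\dots,\pm M_n\}$. By symmetrization and \eqref{eq:nck}, some average of $j$ such values lies within $C\sqrt{p/j}$ of $M$. There are at most $(2n+1)^j$ such averages. Taking $j=\lceil Cp/\theta^2\rceil$ gives the covering bound. The first part, applied in the span of the $M_a$ with $B=p$, gives the bound on $\gamma_2$.
\end{proof}

Let $f$ be a function of finitely many signs with values in a normed space $X$, and write $f(u)=\sum_E\widehat f(E)\prod_{\tau\in E}u_\tau$. Let $D_\tau f$ be the part of this sum with $\tau\in E$. Equivalently, $D_\tau f(u)=\frac12(f(u)-f(u^\tau))$, where $u^\tau$ is $u$ with the sign of $u_\tau$ reversed.

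\begin{lemma}[\cite{Pisier,EI}]\label{lem:pisier}
If $f$ has degree at most $n$, where $n\ge1$, then
\[
\norm{f-\E f}_{L_p(X)}\le2\log(4n^2)\,\Big\|\sum_\tau\varepsilon_\tau D_\tau f(u)\Big\|_{L_p(X)} .
\]
\end{lemma}

\begin{proof}
Assume $\E f=0$, and call the norm on the right $R$. For $x\in[-1,1]$, let $\xi$ have independent $\pm1$ entries of mean $x$, and put $f_x(u)=\E_\xi f(u\xi)$, with the product taken entrywise. Then $f_0=0$, $f_1=f$ and $\norm{f_x}_{L_p(X)}\le\norm f_{L_p(X)}$.

Checking on monomials shows that, for $|x|<1$,
\[
\frac{d}{dx}f_x(u)=\frac1{1-x^2}\,\E_\xi\sum_\tau(\xi_\tau-x)\,D_\tau f(u\xi).
\]
The vector $u\xi$ is uniform and independent of $\xi$. By Jensen's inequality, symmetrization and the contraction principle, the derivative has norm at most $2R/(1-x^2)$. Integrating from $0$ to $x_0=1-1/(2n^2)$ gives $\norm{f_{x_0}}_{L_p(X)}\le\log(4n^2)R$.

The map $x\mapsto f_x$ is a polynomial of degree at most $n$. By Markov's inequality for derivatives of polynomials, applied through linear functionals, its derivative has norm at most $n^2\norm f_{L_p(X)}$ on $[-1,1]$. Hence $\norm{f-f_{x_0}}_{L_p(X)}\le\frac12\norm f_{L_p(X)}$, and the claim follows.
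\end{proof}

\subsection{Proof of Theorem \ref{thm:rip}}\label{sec:rip}

Differentiating $\Phi$ produces matrices in which each column has its own sampling times and lag sets may repeat. We therefore work with a larger class.

\begin{definition}
Let $k\ge1$. A \emph{masked design of order $k$} is a matrix
\[
\Psi_{t,a}=\one[t\in\Omega_a]\,u_{t-S_a},
\]
where $a$ ranges over a finite set, the lag sets $S_a\subset G$ have size at most $k$, and the sets $\Omega_a\subset G$ are finite and nonempty. The $S_a$ need not be distinct. The design is \emph{admissible} if $k\sum_a|\Omega_a|\le e^p$.
\end{definition}

We discard zero rows and inputs that do not occur. An admissible design then has at most $e^p$ rows, columns and inputs. Define the norm
\[
\rho(z)^2=\sum_t\sum_S\Big(\sum_{a:\,S_a=S,\ t\in\Omega_a}|z_a|\Big)^2 .
\]
By orthonormality of monomials, $\E\norm{\Psi z}_2^2\le\rho(z)^2$. Define also the matrix $J_z$, which is linear in $z$, by
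\[
(J_z)_{t,\tau}=\sum_az_a\Psi_{t,a}\,\one[t-\tau\in S_a].
\]
Its $\tau$th column is $D_\tau(\Psi z)$. We record two facts about it.

First, if $z$ is a coordinate vector, each row and each column of $J_z$ has at most $k$ nonzero entries, all equal to $\pm1$. So $J_z$ has spectral norm at most $k$, and this remains true if some entries are set to zero. Lemma \ref{lem:entropy}(2) therefore applies to the matrices $J_z$ with $\norm z_1\le r$.

Second, for any $b_1,b_2\ge0$,
\begin{equation}\label{eq:frob}
\norm{\Psi z}_2\le b_1\rho(z)+b_2\norm z_1\ \ \forall z
\quad\Longrightarrow\quad
\norm{J_z}_F\le\sqrt k\,\big(b_1\rho(z)+b_2\norm z_1\big)\ \ \forall z .
\end{equation}
To see this, let $z^{[i]}$ be the restriction of $z$ to $\{a:i\in S_a\}$. Then $(J_z)_{t,t-i}=(\Psi z^{[i]})_t$, so $\norm{J_z}_F^2=\sum_i\norm{\Psi z^{[i]}}_2^2$. We have $\sum_i\rho(z^{[i]})^2\le k\rho(z)^2$ and $\sum_i\norm{z^{[i]}}_1^2\le k\norm z_1^2$. Minkowski's inequality now gives \eqref{eq:frob}.

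\paragraph{Step 1: A deviation bound.}
For a compact set $\cZ$ of coefficient vectors, define the random variables
\[
U=\sup_{z\in\cZ}\norm{\Psi z}_2,\qquad
F=\sup_{z\in\cZ}\norm{J_z}_F,\qquad
W=\sup_{z\in\cZ}w\big(J_z^\top\Psi\cZ\big).
\]
The width in $W$ is computed with $u$ fixed.

\begin{lemma}\label{lem:dev}
Let $\Psi$ be an admissible design of order $k$, and let $\norm z_1\le r$ on $\cZ$. Then
\[
\Lp{\sup_{z\in\cZ}\big|\norm{\Psi z}_2^2-\E\norm{\Psi z}_2^2\big|}
\lesssim\log(2k)\,\Big(krp^2\,\norm{U+F}_{L_p}+p\,\norm W_{L_p}\Big).
\]
\end{lemma}

\begin{proof}
Reversing $u_\tau$ turns $\Psi z$ into $\Psi z-2(J_z)_\tau$. Hence
\[
D_\tau\norm{\Psi z}_2^2=2\,(J_z^\top\Psi z)_\tau-2\,\norm{(J_z)_\tau}_2^2 .
\]
Apply Lemma \ref{lem:pisier} to $f(u)=(\norm{\Psi z}_2^2)_{z\in\cZ}$ with the supremum norm. This function has degree at most $2k$. It then suffices to bound the $L_p$ norms of $\sup_{v\in T_j}|\langle\varepsilon,v\rangle|$ for
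\[
T_1=\{J_z^\top\Psi z:z\in\cZ\},\qquad
T_2=\big\{(\norm{(J_z)_\tau}_2^2)_\tau:z\in\cZ\big\}.
\]
Fix $u$ and put $B=krp(U+F)+W$. Since $\norm{J_z}_{\op}\le kr$, both sets lie in the ball of radius $B$.

The points of $T_2$ indexed by $z$ and $z'$ are at distance at most $2F\norm{J_z-J_{z'}}_{\op}$. Lemma \ref{lem:entropy}(2) gives $\log\cN(T_2,\theta)\lesssim B^2/\theta^2$.

We cover $T_1$ in two stages. Lemma \ref{lem:entropy}(2) provides a set $\cZ_0\subset\cZ$ with $\log|\cZ_0|\lesssim(krpU/\theta)^2$ such that every $z\in\cZ$ has some $z_0\in\cZ_0$ with $U\norm{J_z-J_{z_0}}_{\op}\le\theta$. Then $J_z^\top\Psi z$ is within $\theta$ of the set $J_{z_0}^\top\Psi\cZ$. By \eqref{eq:sudakov}, that set has a $\theta$-cover of logarithmic size at most $CW^2/\theta^2$. Taking the union over $z_0$ and rescaling $\theta$ gives $\log\cN(T_1,\theta)\lesssim B^2/\theta^2$.

By Lemma \ref{lem:entropy}(1), $\gamma_2(T_j)\lesssim pB$. Theorem \ref{thm:kmr}, applied to matrices with one row, bounds the conditional $L_p$ norm of each supremum by $CpB$. Integrating over $u$ completes the proof.
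\end{proof}

\paragraph{Step 2: Reduction to a linear image of the input.}
To bound $W$ we must control the vectors $J_z^\top\Psi_a$. Suppose that all lag sets have the same size. Then $S_b\ne S_a$ implies that $S_a$ has a lag missing from $S_b$, and we can decouple the corresponding input. Call $\cZ$ \emph{solid} if it is closed under decreasing the absolute values of coordinates.

\begin{lemma}\label{lem:column}
Let $\Psi$ be an admissible design of order $k$ whose lag sets all have the same size. Let $\cZ$ be compact and solid, with $\rho(z)\le1$ and $\norm z_1\le r$ on $\cZ$. Then, for every $a$,
\[
\Lp{\sup_{z\in\cZ}\norm{J_z^\top\Psi_a}_2}\lesssim k+k^2\big(\norm F_{L_p}+krp^2\big).
\]
\end{lemma}

\begin{proof}
Partition the column indices $b$ into at most $k+1$ classes. One class is $\{b:S_b=S_a\}$. Every other $b$ is assigned to one lag $i\in S_a\setminus S_b$. The restriction of $z\in\cZ$ to any class lies in $\cZ$.

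If $z$ is supported on the first class, then
\[
(J_z^\top\Psi_a)_\tau=\sum_{i\in S_a}\Psi_{\tau+i,a}\,(\Psi z)_{\tau+i}
\qquad\text{and}\qquad\norm{\Psi z}_2\le\rho(z).
\]
Hence $\norm{J_z^\top\Psi_a}_2\le k$.

Now fix $i\in S_a$, and let $z\in\cZ$ be supported on $\{b:i\notin S_b\}$. Let $I$ be a random set of times, independent of $u$, which contains each time independently with probability $\eta=1/(2k)$. Write $u_{I^c}$ for the inputs outside $I$, and set
\[
J_z^I=\E[J_z\mid I,u_{I^c}],\qquad
\psi^I_t=\Psi_{t,a}\,\one\big[(t-S_a)\cap I=\{t-i\}\big].
\]
Thus $J_z^I$ is obtained from $J_z$ by deleting each term $\Psi_{t,b}$ for which $t-S_b$ meets $I$.

Consider a term of $J_z^\top\Psi_a$ that involves $\Psi_{t,b}\Psi_{t,a}$. It survives in $(J_z^I)^\top\psi^I$ exactly when $t-i$ is the only point of $t-(S_a\cup S_b)$ in $I$. Here we use that $i\notin S_b$. This event has probability $\eta\pi_b$, where
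\[
\pi_b=(1-\eta)^{|S_a\cup S_b|-1}\ge\Big(1-\frac1{2k}\Big)^{2k-1}\ge\frac1e .
\]
Put $\tilde z_b=z_b/(e\pi_b)$. Then $\tilde z\in\cZ$, and
\begin{equation}\label{eq:decouple}
J_z^\top\Psi_a=2ek\;\E_I\big[(J^I_{\tilde z})^\top\psi^I\big].
\end{equation}

Condition on $I$ and $u_{I^c}$. The matrices $J_z^I$ are then fixed. Moreover $\psi^I_t=\Lambda_t\,u_{t-i}$, with fixed numbers $\Lambda_t\in\{0,\pm1\}$ that vanish unless $t-i\in I$. So $(J_z^I)^\top\psi^I$ is the image of a vector of independent signs under the matrix $(J_z^I)^\top\operatorname{diag}(\Lambda)$. Theorem \ref{thm:kmr} and Lemma \ref{lem:entropy}(2) bound the conditional $L_p$ norm of $\sup_{z\in\cZ}\norm{(J_z^I)^\top\psi^I}_2$ by
\[
C\Big(\sup_{z\in\cZ}\norm{J_z^I}_F+krp^2\Big).
\]
By Jensen's inequality, $\sup_{z\in\cZ}\norm{J_z^I}_F$ has $L_p$ norm at most $\norm F_{L_p}$. By \eqref{eq:decouple} and Jensen's inequality again, the class of $i$ contributes at most $Ck(\norm F_{L_p}+krp^2)$. Summing over $i\in S_a$ finishes the proof.
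\end{proof}

\paragraph{Step 3: An upper bound for all masked designs.}
Put $\lambda_k=k^{5/2}\log(2k)\,p^2$.

\begin{lemma}\label{lem:upper}
For every admissible design $\Psi$ of order $k$ there is a random variable $Q$ with $\norm Q_{L_p}\lesssim1$ such that
\[
\norm{\Psi z}_2\le Q\big(\sqrt k\,\rho(z)+\lambda_k\norm z_1\big)\qquad\text{for all }z .
\]
\end{lemma}

\begin{proof}
Suppose first that all lag sets have the same size. Take
\[
\cZ=\{z:\rho(z)+\lambda_k\norm z_1\le1\},\qquad r=1/\lambda_k .
\]
This set is solid. By \eqref{eq:frob}, $F\le\sqrt k\,U$. The bound for the maximum of $e^p$ Gaussian variables gives
\[
W\lesssim r\sqrt p\,\max_a\sup_{z\in\cZ}\norm{J_z^\top\Psi_a}_2 .
\]
Since $krp^2\lesssim1$, Lemma \ref{lem:column} and \eqref{eq:max} yield
\[
\norm W_{L_p}\lesssim r\sqrt p\,k^{5/2}\big(\norm U_{L_p}+1\big).
\]
We have $\E\norm{\Psi z}_2^2\le1$ on $\cZ$. Lemma \ref{lem:dev} and the choice of $\lambda_k$ therefore give
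\[
\norm U_{L_p}^2\le\norm{U^2}_{L_p}
\le1+C\log(2k)\,k^{5/2}p^2r\,\big(\norm U_{L_p}+1\big)
=1+C\big(\norm U_{L_p}+1\big).
\]
As $U$ is bounded, it follows that $\norm U_{L_p}\lesssim1$.

In general, let $z^{(j)}$ be the restriction of $z$ to the columns with $|S_a|=j$, for $0\le j\le k$. Let $U_j$ be the variable $U$ for those columns. Since $\sum_j\rho(z^{(j)})^2=\rho(z)^2$,
\[
\norm{\Psi z}_2\le\sum_jU_j\big(\rho(z^{(j)})+\lambda_k\norm{z^{(j)}}_1\big)
\le\max_jU_j\,\big(\sqrt{k+1}\,\rho(z)+\lambda_k\norm z_1\big).
\]
Take $Q=\sqrt2\max_jU_j$ and use \eqref{eq:max}.
\end{proof}

\paragraph{Step 4: Counting coincidences.}
We return to $\Phi$, which is an admissible design of order $d$ with $\rho(h)=\sqrt m\,\norm h_2$. From now on $J_h$ refers to $\Phi$. Its lag sets may contain one another, so Lemma \ref{lem:column} does not apply. Instead we recognize $J_h^\top\Phi_A$ as the output of another masked design.

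For $A\in\cD$, substituting $t=\tau+i$ and using $u_\tau^2=1$ gives
\[
(J_h^\top\Phi_A)_\tau=\sum_{S\in\cD}\sum_{i\in S}h_S\,\one[\tau\in\Omega-i]\;u_{\tau-((S\triangle A)-i)} .
\]
Thus $J_h^\top\Phi_A=\Psi^A\bar h$, where $\bar h_{(S,i)}=h_S$. The design $\Psi^A$ has columns indexed by the pairs $(S,i)$ with $i\in S$. Column $(S,i)$ has lag set $(S\triangle A)-i$ and sampling times $\Omega-i$. The design has order $2d$, and it is admissible because $2d\cdot dNm\le e^p$. Let $\rho_A$ be its norm $\rho$, and note that $\norm{\bar h}_1\le d\norm h_1$.

For a particular $A$, many columns of $\Psi^A$ can share a lag set, which makes $\rho_A(\bar h)$ large. The next lemma shows that this happens for few $A$.

\begin{lemma}\label{lem:count}
For every $h\in\cH_s$ there are numbers $b_A\ge0$ with $\sum_{A\in\cD}b_A^2\le d^2s$ such that
\[
\rho_A(\bar h)^2\le m\,(3d^3+b_A^2)\qquad\text{for all }A\in\cD .
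\]
\end{lemma}

\begin{proof}
Expanding the square shows that $\rho_A(\bar h)^2\le m\sum|h_S||h_{S'}|$. The sum is over ordered pairs of columns $(S,i),(S',i')$ with equal lag sets. With $j=i'-i$, equality of the lag sets means
\begin{equation}\label{eq:coincide}
S'\triangle A=(S\triangle A)+j .
\end{equation}
Call $j\in G$ \emph{short} if its order is at most $2d$, so that $0$ is short. A cyclic group has at most $n$ elements of order $n$. Hence there are at most $d(2d+1)\le3d^2$ short elements.

For fixed $A$ and $j$, each of the two columns in \eqref{eq:coincide} determines the other. By the Cauchy--Schwarz inequality, the pairs with a given $j$ contribute at most $\norm{\bar h}_2^2\le d$ to the sum. All short $j$ together contribute at most $3d^3$.

Let $b_A^2$ be the contribution of the remaining pairs. Relation \eqref{eq:coincide} can be rewritten as
\[
A\triangle(A+j)=S'\triangle(S+j).
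\]
If two sets $A,A'\in\cD$ satisfy this for the same pair of columns, then $A\triangle A'$ is invariant under translation by $j$. This set has at most $2d$ elements, so it is empty unless $j$ is short. Each remaining pair is therefore counted for at most one $A$. Consequently $\sum_Ab_A^2\le\norm{\bar h}_1^2\le d^2s$.
\end{proof}

\paragraph{Step 5: Putting it together.}
Let $Q$ be the maximum of the variables that Lemma \ref{lem:upper} provides for $\Phi$ and for the $N$ designs $\Psi^A$. By \eqref{eq:max}, $\norm Q_{L_p}\lesssim1$. Write $\lambda=\lambda_d$, and note that $\lambda_{2d}\lesssim\lambda$. We apply Lemma \ref{lem:dev} to $\Phi$ with $\cZ=\cH_s$ and $r=\sqrt s$.

Lemma \ref{lem:upper} and \eqref{eq:frob} give
\begin{equation}\label{eq:UF}
U+F\lesssim Q\sqrt d\,\big(\sqrt{dm}+\lambda\sqrt s\big).
\end{equation}
To bound $W$, fix $u$ and $h\in\cH_s$. By Lemmas \ref{lem:upper} and \ref{lem:count},
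\[
\norm{J_h^\top\Phi_A}_2\le CQ\big(b+\sqrt{dm}\,b_A\big),\qquad\text{where } b=d^2\sqrt m+\lambda d\sqrt s .
\]
So we may write
\[
\langle g,J_h^\top\Phi_A\rangle=CQ\big(b+\sqrt{dm}\,b_A\big)\,g_A,
\]
where the $g_A$ are centred Gaussian variables of variance at most $1$, possibly dependent. For $h'\in\cH_s$, we use the $\ell_1$ bound on $h'$ for the first summand and the $\ell_2$ bound for the second:
\[
|\langle g,J_h^\top\Phi h'\rangle|
\le CQ\Big(b\sqrt s\,\max_A|g_A|+\sqrt{dm}\,\Big(\sum_Ab_A^2g_A^2\Big)^{1/2}\Big).
\]
Taking the supremum over $h'$, the expectation over $g$, and then the supremum over $h$ gives
\begin{equation}\label{eq:W}
W\lesssim Q\big(b\sqrt{sp}+d^{3/2}\sqrt{sm}\big)\lesssim Q\sqrt p\,\big(d^2\sqrt{sm}+\lambda ds\big).
\end{equation}
Inserting \eqref{eq:UF} and \eqref{eq:W} into Lemma \ref{lem:dev}, we obtain
\[
m\,\norm{\Delta_s(\Phi)}_{L_p}
\lesssim\log(2d)\,p^2\big(d^2\sqrt{sm}+d^{3/2}\lambda s\big)
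=m(\kappa+\kappa^2).
\]
This is the first assertion. For the second, take $p=\log(8d^2mN/\beta)$. By Markov's inequality, $\Delta_s(\Phi)\le e\norm{\Delta_s(\Phi)}_{L_p}$ with probability at least $1-e^{-p}\ge1-\beta$. Under \eqref{eq:cond} we have $\kappa\le\delta/\sqrt C$, so this bound is at most $\delta$ when the constant in \eqref{eq:cond} is large enough. \qed

\subsection{Proof of Theorem \ref{thm:cls}}\label{sec:cls}

Put $v=\widehat h-h^*\in\cT_{\cK,h^*}$. First-order optimality for \eqref{eq:cls} gives $\langle y-\Phi\widehat h,\Phi(h^*-\widehat h)\rangle\le0$. This rearranges to $\norm{\Phi v}_2^2\le\langle\Phi^\top e,v\rangle$.

If $v\ne0$, then $v/\norm v_2\in\cH_s$. On the event $\Delta_s(\Phi)\le1/2$, we therefore have
\[
\frac m2\norm v_2^2\le\norm{\Phi v}_2^2\le\norm{\Phi^\top e}_\infty\sqrt s\,\norm v_2 .
\]
Every column of $\Phi$ has norm $\sqrt m$. Conditioning on $u$ and taking a union bound gives $\norm{\Phi^\top e}_\infty\le\sigma\sqrt{2m\log(2N/\beta)}$ with probability at least $1-\beta$. Theorem \ref{thm:rip} completes the proof. \qed

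\section{Proof of corollaries for examples}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:sparse}}

Suppose $h^*$ is $s$-sparse and $\norm{h^*+v}_1\le\norm{h^*}_1$. Then the $\ell_1$ norm of $v$ off the support of $h^*$ is at most its $\ell_1$ norm on the support. Hence $\norm v_1\le2\sqrt s\,\norm v_2$, and this inequality extends to the tangent cone. The first part is Theorem \ref{thm:cls} with $4s$ in place of $s$. For the second, on the event $\Delta_{4s}(\Phi)\le1/2$ no nonzero such $v$ lies in the kernel of $\Phi$. \qed

\subsection{Proof of Corollary \ref{cor:legendre}}

We reduce real inputs to binary ones by expanding them in binary digits. Suppose each $v_\tau$ is the same function of its own sequence of independent signs $(u_{\tau,j})_{j\ge1}$. Let $\phi_\alpha=\prod_i\varphi_{\alpha_i}(v_{-i})$. These $N$ functions are orthonormal.

For a multilinear polynomial in signs, call the sum of the absolute values of its coefficients its \emph{coefficient norm}. This norm is submultiplicative.

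\begin{lemma}\label{lem:transfer}
Let $q,d',K\ge1$. Suppose each $\phi_\alpha$ is within $\frac{\delta}{40}\sqrt{\beta/N}$ in $L_2$ of a multilinear polynomial $\phi'_\alpha$ in the digits $u_{\tau,j}$ with $j\le q$. Suppose the $\phi'_\alpha$ have degree at most $d'$ and coefficient norm at most $K$, and use at most $N'$ monomials in total. If
\[
m\ge C\delta^{-2}(d')^4\log^2(2d')\,K^2s\,(p')^4,\qquad p'=\log\big(16(d')^2mN'/\beta\big),
\]
then $\Delta_s(\Theta)\le\delta$ with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Relabel $u_{\tau,j}$, for $1\le j\le q$, as $u_{q\tau-j}$. This is a bijection onto $\Z$ or $\Z_{qn}$. Digit $j$ of $v_{t-i}$ becomes the input at lag $qi+j$ from time $qt$.

Let $\Theta'$ be the design built from the $\phi'_\alpha$. For $h\in\cH_s$, let $h'$ be the coefficient vector of $\sum_\alpha h_\alpha\phi'_\alpha$. Then $\Theta'h=\Phi'h'$, where $\Phi'$ is a binary design of order $d'$ with sampling times $q\Omega$ and at most $N'$ columns.

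We have $\norm{h'}_1\le K\sqrt s$. By orthonormality and the Cauchy--Schwarz inequality, $|\norm{h'}_2-\norm h_2|\le\delta/40$. Hence $h'/2\in\cH_{K^2s}$. Apply Theorem \ref{thm:rip} with accuracy $\delta/16$ and failure probability $\beta/2$. It gives, for all $h\in\cH_s$,
\[
\Big|\tfrac1m\norm{\Theta'h}_2^2-\norm{h'}_2^2\Big|\le\delta/4 .
\]
Also $\E\norm{\Theta-\Theta'}_F^2\le m\beta\delta^2/1600$. So $\norm{\Theta-\Theta'}_F\le\sqrt m\,\delta/20$ with probability at least $1-\beta/2$. On both events, $\Delta_s(\Theta)\le\delta/8+\delta/4+\delta/16\le\delta$.
\end{proof}

For uniform inputs, write $v_\tau=\sum_{j\ge1}2^{-j}u_{\tau,j}$, and let $v'_\tau$ be the sum of the first $q$ terms. It has degree $1$ and coefficient norm at most $1$. Let $\phi'_\alpha$ be $\phi_\alpha$ evaluated at $v'$.

Here $\varphi_r=\sqrt{2r+1}\,P_r$, where $P_r$ is the Legendre polynomial. The nonzero coefficients of $P_r$ alternate in sign. Their absolute values therefore sum to $|P_r(\sqrt{-1})|$, which is at most $(1+\sqrt2)^r$ by Laplace's integral formula. Since $2r+1\le3^r$, the absolute values of the monomial coefficients of $\phi_\alpha$ sum to at most $K=18^{d/2}$.

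It follows that $\phi'_\alpha$ has degree at most $d$ and coefficient norm at most $K$, and that $|\phi_\alpha-\phi'_\alpha|\le dK2^{-q}$. The hypothesis on $m$ implies $\log(1/\delta)\le p$, so $q=\lceil C(d+p)\rceil$ gives the accuracy required in Lemma \ref{lem:transfer}. Each $\phi'_\alpha$ involves at most $dq$ digits, so we may take $N'=N(dq+1)^d$, and then $p'\lesssim dp$. The lemma applies once $m\ge C^d\delta^{-2}s\,p^4$. \qed

\subsection{Proof of Corollary \ref{cor:hermite}}

Write $v_\tau$ as the Gaussian quantile of a uniform variable $\omega_\tau\in(0,1)$ whose binary digits are encoded by the signs $u_{\tau,j}$. Let $v'_\tau$ be the conditional expectation of $v_\tau$ given the first $q$ digits. It is a nondecreasing step function of $\omega_\tau$ on the grid of mesh $2^{-q}$, and $|v'_\tau|\lesssim\sqrt q$.

The indicator of a dyadic interval is a product of factors $(1\pm u_{\tau,j})/2$, so its coefficient norm is $1$. For a grid point $x>0$, the indicator of $[x,1)$ is a sum of at most $q$ such indicators. Writing $v'_\tau$ as a constant plus the sum of its jumps shows that its coefficient norm is at most $Cq^{3/2}$. Let $\phi'_\alpha$ be $\phi_\alpha$ evaluated at $v'$. We may then take
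\[
K=C_d\,q^{3d/2},\qquad d'=dq,\qquad N'=N2^{dq}.
\]

The $2^q$ quantile cells have equal probability, and the bounded ones have total length at most $C\sqrt q$. The two unbounded cells contribute at most $Cq^22^{-q}$ to the fourth moment of $v_\tau$. Hence $\E|v_\tau-v'_\tau|^4\lesssim q^22^{-q}$.

By Jensen's inequality, the absolute moments of $v'_\tau$ are at most those of $v_\tau$. Replacing one factor at a time in each monomial and applying H\"older's inequality gives
\[
\norm{\phi_\alpha-\phi'_\alpha}_{L_2}\le C_d\norm{v_0-v'_0}_{L_4}\le C_d\sqrt q\,2^{-q/4}.
\]
So $q=\lceil C_dp\rceil$ gives the accuracy required in Lemma \ref{lem:transfer}. With this choice,
\[
(d')^4\log^2(2d')\le C_dp^5,\qquad K^2\le C_dp^{3d},\qquad p'\le C_dp .
\]
The lemma applies once $m\ge C_d\,\delta^{-2}s\,p^{3d+9}$. \qed

\subsection{Proof of Corollary \ref{cor:junta}}

A function of $k$ signs is a combination of $2^k$ monomials of degree at most $k$. The dictionary has $N\le(L+1)^k$ elements. Apply Corollary \ref{cor:sparse} with $d=k$ and $s=2^k$. \qed

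\end{document}
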